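\documentclass[onecolumn,nofootinbib,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Superfluid drag and magnon mass in a Bose-Bose mixture beyond the Bogoliubov order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Andreev-Bashkin drag of a symmetric binary Bose mixture at zero temperature to two loops, one order beyond the Bogoliubov theory. The result holds in any dimension and for either sign of the interspecies interaction. For a dilute 3D gas it gives the complete term of order $na^3$. This term has no logarithm and no three-body parameter. It consists of a universal function of the ratio of the scattering lengths and a single combination of the effective range and the $p$-wave scattering volume. For spin-independent interactions the drag is related to the magnon mass by an exact identity, which yields $m/m_\ast=1-(64/45\sqrt\pi)\sqrt{na^3}-C\,na^3$ with $C\approx11.7$ in the zero-range limit. For attraction of the same strength the coefficient is $C\approx-27$. The symmetry of the Bogoliubov drag under a change of sign of the interspecies interaction is thus broken in favor of repulsion. We also obtain the next order of the magnon mass in 2D.
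\end{abstract}

\maketitle

\section{Introduction}

A particle moving through a quantum fluid sets its neighbors in motion. In a one-component fluid at zero temperature Galilean invariance prevents this backflow \cite{Feynman} from changing the superfluid density. In a mixture only the total momentum is conserved, and a superflow of one species carries some mass of the other. This is the entrainment effect of Andreev and Bashkin \cite{AB}. The drag density $\rho_{\uparrow\downarrow}$ vanishes in the Gross-Pitaevskii theory, so it is a direct measure of correlations.

For a dilute 3D Bose gas the leading term, $\rho_{\uparrow\downarrow}/mn\propto\sqrt{na^3}$, was found by Fil and Shevchenko \cite{Fil}. Its 2D counterpart is given in Ref.~\cite{Konietin}. Utesov, Baglay and Andreev \cite{UBA} extended the Beliaev technique to mixtures and connected the drag with the mass of the magnon. They showed that at leading order this mass follows from the second-order theory of the Bose polaron. Later work related the drag to response functions and sum rules \cite{Romito,Carlini}, again with the Bogoliubov value as the input for the dilute gas.

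Results beyond this order concern other geometries. There are numerical data for dipolar bilayers \cite{Nespolo}, 1D gases \cite{Parisi} and lattices \cite{Sellin,Contessi}, and the magnon mass of the integrable 1D gas is known exactly \cite{Fuchs,Ristivojevic}. In 3D the polaron mass has been expanded to third order in the impurity scattering length $a_I$, at lowest order in the gas parameter of the bath \cite{Christensen}. That expansion does not determine the next order for the magnon. Its last term is proportional to $na_I^3$, and at $a_I=a$ the omitted terms $na_I^2a$ and $na_I^4/a$ are equally large.

The next order also answers a qualitative question. The Bogoliubov drag is even in the interspecies coupling. Romito, Lobo and Recati \cite{Romito} noted that higher orders should remove this symmetry, and they expected attraction to give the larger drag. This is indeed what happens on a 1D lattice \cite{Contessi}.

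In this paper we calculate that order. A variational principle reduces the problem to equal-time correlations in the ground state and gives the two-loop drag, Eq.~\eqref{Delta2}. In 3D we carry out the renormalization analytically and obtain the full $na^3$ term, Eqs.~\eqref{Main} and \eqref{C}. Near the two ends of the stability interval it favors repulsion. The calculation is perturbative in the same sense as the Beliaev theory: the omitted terms are estimated by power counting. The final formula contains two convergent integrals. Their numerical values at the two ends of the interval are hand quadratures, tabulated in Appendix B.

\section{The model}

We consider $N$ bosons of equal mass in a periodic box of volume $\Omega$ in $d$ dimensions. The species are labeled by $\sigma=\uparrow,\downarrow$, or $\sigma=\pm1$. We set $\hbar=2m=1$ and denote by $n=N/\Omega$ the \textit{total} density. If the components flow along a unit vector $\bm e$ with the velocities $2q_\sigma$, the Hamiltonian is
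\begin{equation}\label{H}
\hat H=\sum_j(-i\nabla_j+q_{\sigma_j}\bm e)^2+\mathcal V,\qquad
\mathcal V=\sum_{i<j}V_{\sigma_i\sigma_j}(|\bm r_i-\bm r_j|).
\end{equation}
The drag is defined by the second-order shift of the ground-state energy,
\begin{equation}\label{Def}
\delta E=N_\uparrow q_\uparrow^2+N_\downarrow q_\downarrow^2-2\Omega\rho_{\uparrow\downarrow}(q_\uparrow-q_\downarrow)^2 ,
\end{equation}
after which one takes the thermodynamic limit.

Except in Section III D we assume $N_\uparrow=N_\downarrow$. We take $V_{\uparrow\uparrow}=V_{\downarrow\downarrow}$ throughout and put $V_\pm=(V_{\uparrow\uparrow}\pm V_{\uparrow\downarrow})/2$. A counterflow $q_\sigma=\sigma q$ then costs the energy $Nq^2(1-\Delta)$, where
\begin{equation}
\Delta=4\rho_{\uparrow\downarrow}/mn .
\end{equation}
The same quantity enters the spin-wave velocity, $mc_{\rm m}^2=(1-\Delta)\,n\,\partial^2\mathcal E/\partial(n_\uparrow-n_\downarrow)^2$, where $\mathcal E$ is the energy density \cite{Nespolo}.

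\section{General solution}

In this section the potentials are smooth. We expand in $1/n$ at fixed $nV_\pm(k)$, where $V_\pm(k)$ are the Fourier transforms. This is the loop expansion, and the Bogoliubov theory gives its first term.

\subsection{Notations and the variational principle}

Let $\Psi_0=e^U$ be the positive ground state at rest, and let $\langle\dots\rangle$ be the average with the weight $\Psi_0^2$. We introduce
\begin{equation}
\Gamma(A,B)=\sum_j\nabla_jA\cdot\nabla_jB,\qquad
P=\sum_j\sigma_j\,\bm e\cdot\nabla_j,\qquad
LA=\sum_j\nabla_j^2A+2\Gamma(U,A).
\end{equation}
Integration by parts gives
\begin{equation}\label{Parts}
\langle\Gamma(A,B)\rangle=-\langle A\,LB\rangle,\qquad
\langle PA\rangle=-2\langle A\,PU\rangle .
\end{equation}

The first-order change of the wave function in a counterflow is purely imaginary. The energy to order $q^2$ is therefore the minimum over the states $\Psi_0e^{iq\chi}$ with a real periodic function $\chi$, as in Leggett's treatment of the superfluid fraction \cite{Leggett}. Such a state has $\delta E=q^2\langle\sum_j|\sigma_j\bm e+\nabla_j\chi|^2\rangle$. Hence, exactly,
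\begin{equation}\label{Var}
N\Delta=\max_\chi J[\chi],\qquad J[\chi]=-2\langle P\chi\rangle-\langle\Gamma(\chi,\chi)\rangle .
\end{equation}

We use the density and spin fluctuations
\begin{equation}
x^+_{\bm k}=\frac1{\sqrt N}\sum_je^{-i\bm k\bm r_j},\qquad
x^-_{\bm k}=\frac1{\sqrt N}\sum_j\sigma_je^{-i\bm k\bm r_j},\qquad \bm k\ne0 ,
\end{equation}
as variables. The label $1$ stands for the pair $(\alpha_1,\bm k_1)$ with the branch index $\alpha_1=\pm$, and $\bar1$ stands for $(-\alpha_1,\bm k_1)$. An ordered triple of labels with $\bm k_1+\bm k_2+\bm k_3=0$ is called \textit{even} or \textit{odd} according as $\alpha_1\alpha_2\alpha_3=+1$ or $-1$. In the thermodynamic limit a sum over even triples becomes $\Omega^2\int_{\rm even}$. Here $\int_{\rm even}$ includes the sum over the branch indices and the integral over $d^dk_1d^dk_2/(2\pi)^{2d}$. The symbol $\int_{\rm odd}$ is defined likewise.

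Direct differentiation gives
\begin{equation}\label{Rules}
Px_1=-i(\bm e\cdot\bm k_1)x_{\bar1},\qquad
\Gamma(x_1,x_2)=-\bm k_1\cdot\bm k_2\left(\delta_{\alpha_1\alpha_2}\delta_{\bm k_1,-\bm k_2}+\frac{x_3^\ast}{\sqrt N}\right),
\end{equation}
where $3$ completes an even triple. The last term is absent if $\bm k_3=0$. We call the two parts of $\Gamma$ in this formula $\Gamma_0$ and $\Gamma_1$. They extend to functions of the $x$'s by the chain rule.

\subsection{Ground state}

We need the ground state to one order beyond the Gaussian approximation. For a single component this expansion is well known \cite{BZ,Vakarchuk}. We derive it here for the mixture. With $\partial_1=\partial/\partial x_1$, the Schr\"odinger equation reads
\begin{equation}\label{Riccati}
E=\mathcal V+\sum_1k_1^2x_1\partial_1U-\sum_{1,2}\Gamma(x_1,x_2)\partial_1\partial_2U-\Gamma(U,U),
\end{equation}
where $\mathcal V={\rm const}+\frac n2\sum_1V_{\alpha_1}(k_1)|x_1|^2$. We put $U=U_2+U_3+O(1/N)$ with
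\begin{equation}
U_2=-\frac14\sum_1u_1|x_1|^2,\qquad
U_3=\frac1{12\sqrt N}\sum_{\rm even}c_{123}\,x_1x_2x_3 .
\end{equation}
The quadratic terms in Eq.~\eqref{Riccati} cancel if
\begin{equation}
1+u_1=\sqrt{1+2nV_{\alpha_1}(k_1)/k_1^2}.
\end{equation}
The Bogoliubov structure factors and energies are $S_1=1/(1+u_1)$ and $E_1=k_1^2/S_1$. We put $h_1=1-S_1$ and define, for any triple,
\begin{equation}
D=E_1+E_2+E_3,\quad K=k_1^2+k_2^2+k_3^2,\quad \Pi=S_1S_2S_3,\quad
w_3=-\frac{\bm k_3\cdot(u_1\bm k_1+u_2\bm k_2)}{k_3^2},
\end{equation}
with $w_1$ and $w_2$ obtained by permutation. The cubic terms give $\sum_1E_1x_1\partial_1U_3=\Gamma_1(U_2,U_2)$, that is,
\begin{equation}\label{c}
c\equiv c_{123}=-\frac1D\sum_{i<j}\bm k_i\cdot\bm k_j\,u_iu_j .
\end{equation}

To find the three-point function we note that
\[
Lx_3=-E_3x_3+\frac{k_3^2}{2\sqrt N}\sum_{1,2}(c-w_3)x_1^\ast x_2^\ast+O(1/N),
\]
where the sum is over even triples with the given label $3$. To leading order Eq.~\eqref{Rules} gives $\langle\Gamma(x_1x_2,x_3)\rangle=k_3^2S_1S_2(1+w_3)/\sqrt N$. The first identity \eqref{Parts} then yields
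\begin{equation}\label{S3}
\langle x_1x_2x_3\rangle=\Pi\,(1+c)/\sqrt N .
\end{equation}

Since the energy is stationary, the trial state $e^{U_2+U_3}$ gives it correctly to two loops. For this state the right-hand side of Eq.~\eqref{Riccati} is the local energy. It contains three terms of order $1/N$, whose Gaussian averages are
\begin{align*}
-\Bigl\langle\sum_{1,2}\Gamma_1(x_1,x_2)\partial_1\partial_2U_3\Bigr\rangle&=\frac1{2N}\sum_{\rm even}\bm k_1\cdot\bm k_2\,cS_3,\\
-2\langle\Gamma_1(U_2,U_3)\rangle&=-\frac1{2N}\sum_{\rm even}\bm k_1\cdot\bm k_2\,c\,h_1S_3,\\
-\langle\Gamma_0(U_3,U_3)\rangle&=-\frac1{24N}\sum_{\rm even}\Pi Dc^2 .
\end{align*}
After symmetrization the first two add up to $-\sum_{\rm even}\Pi Dc/12N$. By Eq.~\eqref{c}, $-\Pi Dc$ is the sum of $\bm k_1\cdot\bm k_2h_1h_2(1-h_3)$ over cyclic permutations. The part without $h_3$ vanishes on angular integration, and $\sum_{i<j}\bm k_i\cdot\bm k_j=-K/2$. The two-loop energy is thus
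\begin{equation}\label{E2}
\frac{E^{(2)}}N=\frac1{24n^2}\int_{\rm even}\left(Kh_1h_2h_3-\Pi Dc^2\right).
\end{equation}

The correction $\delta S_1=\langle|x_1|^2\rangle-S_1$ follows from the Hellmann-Feynman theorem. Add $\epsilon\sum_1\phi_1|x_1|^2$ to $\mathcal V$, with an arbitrary isotropic function $\phi$. Then
\begin{equation}\label{f}
\frac{du_1}{d\epsilon}=\frac{2\phi_1S_1}{k_1^2},\qquad
\frac{dh_1}{d\epsilon}=\frac{2\phi_1S_1^3}{k_1^2}\equiv f_1 .
\end{equation}
Equation \eqref{c} gives $\partial(\Pi Dc^2)/\partial u_3=\Pi ck_3^2[2w_3-c(1+D/E_3)]$. Differentiating Eq.~\eqref{E2} we obtain
\begin{equation}\label{dS}
\frac1N\sum_1\phi_1\,\delta S_1=\frac1{n^2}\int_{\rm even}\left\{\frac K8f_1h_2h_3+\frac{\Pi c}4\,\phi_3S_3\left[c\Bigl(1+\frac D{E_3}\Bigr)-2w_3\right]\right\}.
\end{equation}

\subsection{Superfluid drag}

We write the phase in Eq.~\eqref{Var} as $\chi=\chi_2+\chi'$, where $\chi_2$ is a pair backflow of the Feynman-Cohen type \cite{Feynman},
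\begin{equation}\label{t}
\chi_2=\frac i2\sum_1\frac{\bm e\cdot\bm k_1}{k_1^2}\,t_1\,x_1x_{\bar1}^\ast,\qquad
t_1=\frac{S_1-S_{\bar1}}{S_1+S_{\bar1}} .
\end{equation}
By Eq.~\eqref{Parts}, $J[\chi]=J[\chi_2]+2\langle\chi'\mathcal R\rangle+\langle\chi'L\chi'\rangle$ with $\mathcal R=2PU+L\chi_2$. Maximization over $\chi'$ gives the exact relation
\begin{equation}\label{Split}
N\Delta=J[\chi_2]+\langle\mathcal R\,(-L)^{-1}\mathcal R\rangle .
\end{equation}

We evaluate the first term with Eq.~\eqref{Rules} and average over the direction of $\bm e$:
\begin{equation}\label{J2}
J[\chi_2]=\frac1d\sum_1\phi_1\langle|x_1|^2\rangle-\frac1{d\sqrt N}\sum_{\rm even}t_1t_2\cos^2\theta_{12}\,\langle x_1x_2x_3\rangle,
\qquad \phi_1=t_1(2-t_1).
\end{equation}
Here $\theta_{12}$ is the angle between $\bm k_1$ and $\bm k_2$. From now on $\phi$ denotes this particular function, and $f$ is defined through it by Eq.~\eqref{f}. Both averages in Eq.~\eqref{J2} are known from Eqs.~\eqref{S3} and \eqref{dS}.

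We turn to the second term of Eq.~\eqref{Split}. The part of $\mathcal R$ of order $N^0$ is
\[
\frac i2\sum_1(\bm e\cdot\bm k_1)\left[u_{\bar1}-u_1-t_1\frac{E_1+E_{\bar1}}{k_1^2}\right]x_1x_{\bar1}^\ast ,
\]
and it vanishes for the choice \eqref{t}. At order $N^{-1/2}$ there are three contributions: $2PU_3$, $2\Gamma_0(U_3,\chi_2)$ and $2\Gamma_1(U_2,\chi_2)$. Each has the form
\[
-\frac i{2\sqrt N}\sum_{\rm odd}(\bm e\cdot\bm k_1)\,Z\,x_1x_2x_3 ,
\]
with $Z=c_{\bar123}$, $Z=-t_1c_{\bar123}$ and $Z=t_1w_1$, respectively. Symmetrizing, we find
\begin{equation}\label{R}
\mathcal R=-\frac i{6\sqrt N}\sum_{\rm odd}(\bm e\cdot\bm R)\,x_1x_2x_3+O(1/N),\qquad
\bm R=\bm k_1\left[(1-t_1)c_{\bar123}+t_1w_1\right]+\text{cyclic}.
\end{equation}
Since $\mathcal R$ is already small, we may use the Gaussian weight and $-L\,x_1x_2x_3=D\,x_1x_2x_3$. The six Wick pairings give $\langle\mathcal R(-L)^{-1}\mathcal R\rangle=(6dN)^{-1}\sum_{\rm odd}\Pi R^2/D$.

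Collecting the terms we obtain $\Delta=\Delta_1+\Delta_2+\dots$, where
\begin{equation}\label{Delta1}
\Delta_1=\frac1{dn}\int\frac{d^dk}{(2\pi)^d}\frac{(S_+-S_-)^2}{S_++S_-}
\end{equation}
is the known result \cite{Fil,Romito}. To write $\Delta_2$ we use $\Pi=S_1S_2-S_1S_2h_3$ in the part of Eq.~\eqref{S3} without $c$. The contribution of $S_1S_2$ to Eq.~\eqref{J2} factorizes and gives $-\Delta_1^2$. The two-loop drag is therefore
\begin{subequations}\label{Delta2}
\begin{align}
\Delta_2&=-\Delta_1^2+\frac{\mathcal A+\mathcal B}{dn^2},\\
\mathcal A&=\int_{\rm even}\left[\frac K8f_1h_2h_3+t_1S_1\,t_2S_2\,h_3\cos^2\theta_{12}\right],\label{A}\\
\mathcal B&=\int_{\rm even}\Pi c\left\{\frac{\phi_3S_3}4\left[c\Bigl(1+\frac D{E_3}\Bigr)-2w_3\right]-t_1t_2\cos^2\theta_{12}\right\}+\frac16\int_{\rm odd}\frac{\Pi R^2}D .\label{B}
\end{align}
\end{subequations}
The integrands are explicit functions of the two Bogoliubov spectra. Appendix A tests them against the compressibility of the mixture and against the Bethe ansatz.

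\subsection{Magnon mass}

Let the interaction be spin independent, of any strength, and let $N_\uparrow$ and $N_\downarrow$ be arbitrary. The positive ground state is unique. It is therefore symmetric in all $N$ coordinates and has zero total momentum. Give each particle its own $q_j$ in Eq.~\eqref{H}. Second-order perturbation theory yields
\[
\delta E=\sum_jq_j^2-4\sum_{i,j}I_{ij}q_iq_j,\qquad
I_{ij}=\langle\Psi_0|\hat p_i(\hat H-E_0)^{-1}\hat p_j|\Psi_0\rangle ,
\]
where $\hat p_j=-i\bm e\cdot\nabla_j$ and $\hat H$ is taken at rest. By symmetry all diagonal elements have one value $I$, and all off-diagonal elements are equal to each other. Since $\sum_j\hat p_j\Psi_0=0$, the latter are $-I/(N-1)$.

A magnon is one flipped particle, and its momentum $q$ is transferred to the Hamiltonian by the factor $e^{iq\bm e\cdot\bm r_1}$. Keeping only $q_1$ we get $m/m_\ast=1-4I$. For two flowing components the double sum equals $IN_\uparrow N_\downarrow(q_\uparrow-q_\downarrow)^2/(N-1)$. Comparison with Eq.~\eqref{Def} gives, for $N\to\infty$,
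\begin{equation}\label{Exact}
\rho_{\uparrow\downarrow}=m\,\frac{n_\uparrow n_\downarrow}n\left(1-\frac m{m_\ast}\right).
\end{equation}
For $n_\downarrow\ll n_\uparrow$ this is the familiar relation between the drag and the impurity mass \cite{AB,Carlini}. For equal densities it reads $m/m_\ast=1-\Delta$. Thus Eq.~\eqref{Delta2} gives the magnon mass, and with it the drag at every polarization.

Equation \eqref{Exact} corrects the relation $m/m_\ast=(n/n_0)(1-\rho_{\uparrow\downarrow}/mn_\uparrow)$ of Ref.~\cite{UBA}. The condensate fraction $n_0/n$ does not enter, and the drag has a factor of two. The 3D value quoted there for $\rho_{\uparrow\downarrow}/mn_\uparrow$ is the leading term of $1-m/m_\ast$.

\section{Dilute regime}

The potentials in a dilute gas need not be weak. We use the standard effective theory \cite{Nieto,Hammer,Hermans}, in which they are replaced by contact vertices fitted to few-body scattering. Loop integrals are defined by continuation in $d$. The loops built from the leading vertices $g_{\sigma\sigma'}$ are given by Section III with
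\begin{equation}
S_\pm=\frac k{\sqrt{k^2+\kappa_\pm^2}},\qquad \kappa_\pm^2=n(g_{\uparrow\uparrow}\pm g_{\uparrow\downarrow}).
\end{equation}

The integral $\mathcal B$ needs no regularization. At large momenta $u$, $t$ and $\phi$ are $O(k^{-2})$. Let $k_1$ be the smallest momentum of a triple and let $k_2\gg\kappa_\pm$. Then $c=O(k_2^{-3})$, while $w_j$ and $R$ are $O(k_2^{-1})$. The integrand decays as $k_2^{-4}$, with a further factor $k_1^{-4}$ if $k_1$ is large as well. Hence $\mathcal B$ converges absolutely at large momenta for $d\le3$. At small momenta the strongest singularity is the factor $1/E_3=k_3^{-2}$ that appears at $\kappa_+=0$. It is integrable in 3D.

All ultraviolet singularities are thus in $\mathcal A$, which is a single integral in coordinate space. Let a tilde denote the Fourier transform, and let the matrix $T_\alpha(\bm r)$ be the transform of $t_\alpha S_\alpha k_ik_j/k^2$. Then
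\begin{equation}\label{Ar}
\mathcal A=\sum_{\alpha_1\alpha_2\alpha_3=1}\int d^dr\left[\tilde h_{\alpha_3}\,{\rm tr}\,T_{\alpha_1}T_{\alpha_2}-\frac18\tilde h_{\alpha_2}\tilde h_{\alpha_3}\nabla^2\tilde f_{\alpha_1}-\frac14\tilde f_{\alpha_1}\tilde h_{\alpha_2}\nabla^2\tilde h_{\alpha_3}\right].
\end{equation}
The origin contributes in two ways.

First, $-\nabla^2\tilde h_\alpha$ contains the term $\kappa_\alpha^2\delta(\bm r)/2$. It gives
\begin{equation}\label{Ac}
\mathcal A_c=\frac18\sum_{\alpha_1\alpha_2\alpha_3=1}\tilde f_{\alpha_1}(0)\,\tilde h_{\alpha_2}(0)\,\kappa_{\alpha_3}^2,\qquad
\tilde f_\alpha(0)=-4dn\,\frac{\partial\Delta_1}{\partial\kappa_\alpha^2}.
\end{equation}
The second equality holds because the derivative of the integrand of Eq.~\eqref{Delta1} with respect to $S_\alpha$ is $\phi_\alpha$.

Second, the integrand is singular as $r\to0$. Let $G\propto r^{2-d}$ be the transform of $1/k^2$, and let $b=ng_{\uparrow\downarrow}/2$. The leading singularities are
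\[
\tilde h_+-\tilde h_-\simeq2bG,\qquad
\nabla^2\tilde f_\alpha\simeq4\alpha bG,\qquad
(T_\alpha)_{ij}\simeq-\frac{\alpha bG}2\left[\delta_{ij}-(d-2)\frac{r_ir_j}{r^2}\right].
\]
After summation over the branches, the first two terms of Eq.~\eqref{Ar} behave as
\begin{equation}\label{Marginal}
b^3G^3\left[d-1+(d-3)^2\right]-2b^3G^3=(d-2)(d-3)\,b^3G^3 .
\end{equation}
All other terms are at most as singular as $G^2$. In 3D each of the two terms in Eq.~\eqref{Marginal} alone would give a logarithmic divergence, but their sum vanishes. The integral \eqref{Ar} over $r>0$ therefore converges when $d$ is set to $3$ in the integrand. It also converges for $d=2$. We denote it by $\mathcal A_r$.

\subsection{3D gas}

In 3D one has $g_{\sigma\sigma'}=8\pi a_{\sigma\sigma'}$. We put $a=a_{\uparrow\uparrow}$ and $\eta=a_{\uparrow\downarrow}/a$, with $-1<\eta\le1$. The one-loop integrals are
\begin{equation}
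\tilde h_\alpha(0)=-\frac{\kappa_\alpha^3}{3\pi^2},\qquad
\Delta_1=\frac F{45\pi^2n},\qquad
F=\frac{(\kappa_+-\kappa_-)^2(\kappa_+^2+3\kappa_+\kappa_-+\kappa_-^2)}{\kappa_++\kappa_-}.
\end{equation}
The term \eqref{Marginal} leaves a finite remainder as $d\to3$, because the integral of $G^3$ over a small ball has the pole $1/[16\pi^2(6-2d)]$. Hence
\begin{equation}\label{A3}
\mathcal A=\mathcal A_c+\mathcal A_r-\frac{b^3}{32\pi^2},\qquad b=4\pi na_{\uparrow\downarrow}.
\end{equation}

Each loop brings a factor $\sqrt{na^3}$. At order $na^3$ we must also include, at tree level, the three-body contact vertices and the two-body vertices with two gradients \cite{Hammer,Hermans}. The three-body vertices do not depend on the velocities. By Galilean invariance, neither do the vertices acting within one species. What remains is the interspecies vertex
\[
8\pi\left[a_{\uparrow\downarrow}+\tfrac14a_{\uparrow\downarrow}^2r_e(k^2+k'^2)+3v_p\,\bm k\cdot\bm k'\right],
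\]
where $\bm k$ and $\bm k'$ are relative momenta. The effective range $r_e$ and the scattering volume $v_p$ are defined by the interspecies phase shifts, $k\cot\delta_0=-1/a_{\uparrow\downarrow}+r_ek^2/2$ and $\tan\delta_1=-v_pk^3$. In the counterflow $\bm k=\bm k'=q\bm e$, and the vertex multiplies $n_\uparrow n_\downarrow=n^2/4$ in the energy density. It thus adds $-\pi n(a_{\uparrow\downarrow}^2r_e+6v_p)$ to $\Delta$. The momentum dependence of the forward amplitude was recognized as a subleading effect in Ref.~\cite{UBA}. Appendix A recovers both this term and the last term of Eq.~\eqref{A3} from the two-body wave functions, without continuation in $d$.

We arrive at our main result,
\begin{equation}\label{Main}
\boxed{\;\frac{4\rho_{\uparrow\downarrow}}{mn}=\frac{8F}{45\sqrt\pi}\sqrt{na^3}+C(\eta)\,na^3-\pi n\left(a_{\uparrow\downarrow}^2r_e+6v_p\right)+\dots\;}
\end{equation}
with
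\begin{equation}\label{C}
\begin{split}
C(\eta)={}&\frac{32}{135\pi}\left[(\kappa_+^5+\kappa_-^5)\frac{\partial F}{\partial\kappa_+^2}+\kappa_+^2\kappa_-^2(\kappa_++\kappa_-)\frac{\partial F}{\partial\kappa_-^2}\right]-\frac{64F^2}{2025\pi}-\frac{2\pi}3\eta^3\\
&+\frac{64\pi^3}3\left(\mathcal A_r+\mathcal B\right).
\end{split}
\end{equation}
In these two formulas momenta are measured in units of $\sqrt{4\pi na}$, so that $\kappa_\pm^2=2(1\pm\eta)$. At fixed potentials the omitted terms are of order $(na^3)^{3/2}$, up to logarithms. At the same loop order the ground-state energy contains $\ln(na^3)$ and a three-body parameter \cite{Wu,Nieto}. The drag contains neither.

The contributions to $C$ at the two ends of the interval are
\begin{center}
\begin{tabular}{c|cccc}
$\eta$ & first line of Eq.~\eqref{C} & $\quad\frac{64\pi^3}3\mathcal A_r\quad$ & $\quad\frac{64\pi^3}3\mathcal B\quad$ & $C$\\[2pt]\hline
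$+1$ & $\frac{1024}{45\pi}-\frac{4096}{2025\pi}-\frac{2\pi}3=4.505$ & $6.88$ & $0.33$ & $11.7$\\[3pt]
$-1$ & $-\frac{8192}{135\pi}-\frac{4096}{2025\pi}+\frac{2\pi}3=-17.865$ & $-10.49$ & $1.11$ & $-27.2$
\end{tabular}
\end{center}
The entries for $\mathcal A_r$ and $\mathcal B$ are the quadratures of Appendix B. We estimate the resulting error in $C$ at $0.2$; this is not a rigorous bound.

For spin-independent interactions Eqs.~\eqref{Exact} and \eqref{Main} give the magnon mass,
\begin{equation}\label{Mass}
\frac m{m_\ast}=1-\frac{64}{45\sqrt\pi}\sqrt{na^3}-\left[C(1)-\pi\frac{r_e}a-6\pi\frac{v_p}{a^3}\right]na^3+\dots
\end{equation}
The first correction is that of Refs.~\cite{Christensen,UBA}. If $r_e$ and $v_p$ are negligible, the new term increases it by the fraction $14.6\sqrt{na^3}$, which is $15\%$ already at $na^3=10^{-4}$. For hard spheres $r_e=2a/3$ and $v_p=a^3/3$, and the bracket equals $C(1)-8\pi/3\approx3.3$.

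A change of sign of $\eta$ exchanges $\kappa_+$ and $\kappa_-$ and leaves $F$ unchanged. In contrast, $C(1)-C(-1)\approx39$, far more than the quadrature error. The function $C$ is continuous up to $\eta=-1$. For $|\eta|$ close to unity a sufficiently dilute mixture therefore has a \textit{larger drag for repulsion than for attraction}, provided the finite-range terms are negligible or equal in the two cases. This is opposite to the expectation of Ref.~\cite{Romito}.

The largest part of the difference comes from the term \eqref{Ac}. At both ends it acts as an increase of $\kappa_+^2$, that is, as a stiffening of the density mode. For repulsion this moves the two branches apart, and by Eq.~\eqref{Delta1} the drag grows. For attraction the density mode is the softer one, so the branches approach each other. The expansion requires $1+\eta\gg\sqrt{na^3}$. The number $C(-1)$ is thus a limiting value, and Eq.~\eqref{Main} is not meant for self-bound droplets \cite{Petrov}.

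\subsection{2D gas}

In 2D we consider spin-independent interactions, so that $\kappa_+^2=2gn$ and $\kappa_-=0$. Equation \eqref{Delta1} gives $\Delta_1=g/16\pi$. The only divergence of $\Delta_2$ is in $\mathcal A_c$. With a momentum cutoff $\Lambda$ one has $\tilde h_+(0)=(\kappa_+^2/4\pi)\ln(\Lambda/k_0)$, where $k_0=\sqrt e\,\kappa_+/2$. Therefore
\[
\Delta_1+\frac{\mathcal A_c}{2n^2}=\frac1{16\pi}\left(g-\frac{g^2}{4\pi}\ln\frac\Lambda{k_0}\right).
\]
The bracket is the Born series of the two-body $T$ matrix at the energy $-2k_0^2$. This matrix equals $4\pi/\ln(2e^{-\gamma_E}/k_0a)$, where $\gamma_E$ is Euler's constant and $a$ is normalized to the diameter of a hard disk. Denoting it by $8\pi\varepsilon$, we obtain
\begin{equation}\label{2D}
\frac m{m_\ast}=1-\frac\varepsilon2-\left[8\pi^2(\mathcal A_r+\mathcal B)-\frac14\right]\varepsilon^2+\dots,\qquad
\frac1\varepsilon=-\ln\left(\pi e^{2\gamma_E+1}\varepsilon\,na^2\right).
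\end{equation}
Here $\mathcal A_r$ and $\mathcal B$ are the pure numbers defined by Eqs.~\eqref{Ar} and \eqref{B} with $d=2$, $\kappa_+=2$ and $\kappa_-=0$. We have not evaluated them. The term $\varepsilon/2$ reproduces the drag of Refs.~\cite{Konietin,UBA}. Equation \eqref{2D} also fixes the terms of order $\ln|\ln na^2|/\ln^2na^2$ and $1/\ln^2na^2$.

\section{Conclusions}

We have obtained the Andreev-Bashkin drag of a symmetric Bose-Bose mixture to two loops. In 3D the new term is determined by two-body scattering data alone. For spin-independent interactions it gives the next order of the magnon mass and, through the identity \eqref{Exact}, of the drag at any polarization. Near the ends of the stability interval it enhances the drag for repulsion and reduces it for attraction. The coefficients are large, so the Bogoliubov formula loses accuracy at rather small gas parameters. Equation \eqref{Mass} for hard spheres has no free parameter and could be tested by a diffusion Monte Carlo calculation for a tagged particle. Unequal masses and unequal intraspecies interactions remain to be treated. The spin-wave velocity at this order requires, in addition, the two-loop spin susceptibility.

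\section*{Appendix A: Checks}

\textit{Two-body terms.} In this paragraph $a$ stands for $a_{\uparrow\downarrow}$. By Eq.~\eqref{Var}, close pairs of unlike particles contribute
\[
\frac n2\int\varphi^2\left[1-|\nabla(z+\chi)|^2\right]d^3r
\]
to $\Delta$. Here $z=\bm e\cdot\bm r=r\cos\theta$, and $\varphi$ is the zero-energy $s$ wave. At the maximum, $\varphi\,(z+\chi)$ is the zero-energy $p$ wave. Outside the potential $\varphi=1-a/r$ and $\varphi\,(z+\chi)=z(1-3v_p/r^3)$, so that
\[
\chi=a\cos\theta+\chi',\qquad \chi'=\left[\frac{a^2}r+\frac{a^3-3v_p}{r^2}+\dots\right]\cos\theta .
\]
The first term is the short-distance form of $\chi_2$. Split the integral at a radius $r_0$ that is large compared with the range of the potential and small compared with the healing length. Inside the ball, integration by parts gives $\frac n2[\int\varphi^2-\oint\varphi^2(z+\chi)\partial_r(z+\chi)]$. The effective-range formula is $\int\varphi^2=4\pi[\int_0^{r_0}(r-a)^2dr-a^2r_e/2]$. The part of the inner contribution independent of $r_0$ is then
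\[
-\pi n\left(a^2r_e+2v_p-\tfrac23a^3\right).
\]
Outside the ball, the integration by parts that led to Eq.~\eqref{Split} leaves the surface term $n\oint\varphi^2\chi'\cos\theta$. Its constant part is $-\frac{4\pi}3n(a^3+3v_p)$. The sum of the two is $-\pi n(a^2r_e+6v_p+\frac23a^3)$, in agreement with Eqs.~\eqref{Main} and \eqref{C}.

\textit{Compressibility.} Let $d=3$, $\kappa_+=0$ and $\kappa_-=2$, and put
\begin{equation}\label{tau}
S=\frac k{\sqrt{k^2+4}},\qquad h=1-S,\qquad \tau=\frac{1-S}{1+S}.
\end{equation}
At a small momentum $p$, Eq.~\eqref{dS} gives
\[
\delta S_+(p)\simeq\frac1{8\pi^2np^2}\int_0^\infty\left(2k^4h^2+8\tau^2S^3\right)dk .
\]
The two terms come from the integrands of $\mathcal A$ and $\mathcal B$. Their regularized integrals are $1024/15-32\pi$ and $32\pi-1504/15$. Hence $\delta S_+=-4/(\pi^2np^2)$. Independently, the Lee-Huang-Yang energy density $\mathcal E=\kappa_-^5/30\pi^2$ \cite{Petrov} generates $\delta\kappa_+^2=2n\,\partial^2\mathcal E/\partial n^2=8/(\pi^2n)$. The corresponding change $\delta S_+=-\delta\kappa_+^2/2p^2$ is the same.

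\textit{Bethe ansatz.} For the spin-independent 1D gas with $\gamma=g/2n$, the exact result is $m/m_\ast=1-2\sqrt\gamma/3\pi+O(\gamma^{3/2})$, with no term linear in $\gamma$ \cite{Ristivojevic}. Equation \eqref{Delta1} reproduces the first correction, and $\Delta_2$ should vanish. Put $\kappa_+=2$ and $k_j=1/y_j-y_j$ with $|y_j|<1$. With $\nu=(y_1y_2y_3)^2$, Eq.~\eqref{c} gives $c=2\nu/(1-\nu)$ for three phonons. For two phonons and a magnon of momentum $k_3$, Eq.~\eqref{R} gives $|R|=|k_3|D\nu/(1-\nu)$. The amplitude is thus divisible by the energy denominator, as one expects in an integrable model. After symmetrization the integral reduces to the square $0<y_1,y_2<1$. We applied the three-point Gauss rule in each variable, by hand. In units of $\gamma/2\pi^2$, the first term of Eq.~\eqref{A} contributes $-0.504$ to $\Delta_2$. The second term together with $-\Delta_1^2$ contributes $0.494$, and $\mathcal B$ contributes $0.007$. These cancel to better than $1\%$ of the largest term.

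\section*{Appendix B: The integrals at $\eta=\pm1$ in 3D}

At both ends one branch is free and the other is described by Eq.~\eqref{tau}. One has $t=\tau$ on the free branch and $t=-\tau$ on the other.

\textit{The integral $\mathcal A_r$.} Put $x=2r$ and
\[
M_j(x)=\frac2\pi\int_0^{\pi/2}\sin^j\!\vartheta\;e^{-x\sin\vartheta}d\vartheta .
\]
Then $M_j'=-M_{j+1}$, and $M_0=I_0-\mathbf L_0$ is the difference of the modified Bessel and Struve functions. It also equals $\frac2\pi\int_0^\infty\sin(sx)(1+s^2)^{-1/2}ds$. Using $\tau=1+k^2/2-(2+k^2/2)S$, we find that the transforms of $h$, $\tau$ and $\tau S$ are $2/(\pi x)$ times
\[
M_2,\qquad A_0=2(M_2-M_4),\qquad A_1=2M_4-M_2 ,
\]
respectively. Up to the same factor and the sign of $t$, the matrices $T$ have the eigenvalues $B_i$, $B_i$ and $A_i-2B_i$, where $B_i=x^{-2}\int_0^xx'A_i(x')\,dx'$. Explicitly,
\[
B_0=\frac{1-4M_0+6M_2}{x^2},\qquad B_1=\frac{3M_0-6M_2-xM_1}{x^2}.
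\]
Define $Q_{ij}=(A_i-2B_i)(A_j-2B_j)+2B_iB_j$. Only $f_+$ contributes to Eq.~\eqref{Ar}, and we write its transform as $2\Phi/(\pi x)$. The two cases are
\begin{align*}
\eta=+1:&\quad f_+=2S^3/k^2-2\tau S, & \Phi&=\tfrac12(M_0-xM_1)-2A_1, & Q&=Q_{00}+Q_{11},\\
\eta=-1:&\quad f_+=2/k^2-2\tau, & \Phi&=\tfrac12-2A_0, & Q&=-2Q_{01}.
\end{align*}
Equation \eqref{Ar} becomes
\begin{equation}
\frac{64\pi^3}3\mathcal A_r=\frac{256\pi}3\int_0^\infty X\,dx,\qquad
X=\frac{M_2}x\left(Q-\frac12M_2\Phi''-M_4\Phi\right).
\end{equation}
The power series of the $M_j$ give the following values of $10^3X$:
\begin{center}
\begin{tabular}{c|rrrrrrr}
$x$ & $0$ & $0.5$ & $1$ & $1.5$ & $2$ & $2.5$ & $3$\\\hline
$\eta=+1$ & $60.50$ & $18.13$ & $5.73$ & $1.92$ & $0.69$ & $0.26$ & $0.11$\\
$\eta=-1$ & $-79.07$ & $-28.36$ & $-10.43$ & $-3.94$ & $-1.53$ & $-0.61$ & $-0.25$
\end{tabular}
\end{center}
Weddle's rule gives $0.02558$ and $-0.03896$ for the integrals over $0<x<3$. Exponential extrapolation of the tails adds $0.00007$ and $-0.00016$. The contributions to $C$ are $6.88$ and $-10.49$.

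\textit{The integral $\mathcal B$.} Let $\mathcal T(k_1,k_2,k_3)$ be the full integrand of Eq.~\eqref{B}, summed over the branch indices and averaged over permutations of the momenta. The measure is $k_1k_2k_3\,dk_1dk_2dk_3/8\pi^4$, restricted by the triangle inequalities. We order the momenta as $k_1\le k_2\le k_3$ and put $\tau_j=\tau(k_j)$, $\tau_2=\beta^2\tau_1$ and $k_3=k_2+\zeta k_1$. Since $k=\tau^{-1/2}-\tau^{1/2}$, this maps the domain onto the unit cube:
\begin{equation}
\frac{64\pi^3}3\mathcal B=\frac8{3\pi}\int_{[0,1]^3}Y\,d\tau_1\,d\beta\,d\zeta,\qquad
Y=3k_1^2k_2k_3\frac{(1+\tau_1)(1+\tau_2)}{\tau_1\tau_2}\,\mathcal T .
\end{equation}
We use Gauss rules with three nodes in $\tau_1$ and in $\beta$ (weights $5/18$, $8/18$, $5/18$) and two nodes in $\zeta$ (weights $1/2$). Each entry below lists $Y$ at $\zeta=0.211$ and at $\zeta=0.789$.
\begin{center}
\begin{tabular}{c|c|ccc}
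$\eta$ & $\tau_1$ & $\quad\beta=0.113\quad$ & $\quad\beta=0.5\quad$ & $\quad\beta=0.887\quad$\\\hline
 & $0.113$ & $0.10,\ 0.75$ & $1.68,\ 0.11$ & $5.63,\ -0.14$\\
$+1$ & $0.5$ & $0.01,\ 0.14$ & $0.11,\ 0.01$ & $0.24,\ -0.01$\\
 & $0.887$ & $0.00,\ 0.00$ & $0.00,\ 0.00$ & $0.00,\ 0.00$\\\hline
 & $0.113$ & $0.29,\ 4.05$ & $0.54,\ 6.08$ & $0.94,\ 7.22$\\
$-1$ & $0.5$ & $0.08,\ 0.87$ & $0.36,\ 1.69$ & $0.27,\ 1.58$\\
 & $0.887$ & $0.05,\ 0.08$ & $0.30,\ 0.34$ & $0.03,\ 0.05$
\end{tabular}
\end{center}
The weighted sums are $0.39$ and $1.31$, and the contributions to $C$ are $0.33$ and $1.11$. The rule is coarse, but these contributions make up only $3\%$ and $4\%$ of $|C|$. The error estimate in Section IV A allows $10\%$ for $\mathcal B$ and $1\%$ for $\mathcal A_r$.

\end{document}
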